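# A mean value proof of rigidity for the Robin torsion problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Masiello and Paoli proved that if the Schwarz rearrangement of the Robin torsion function of a planar Lipschitz set equals the Robin torsion function of the disk of the same area, then the set is a disk. The known proofs rest on the isoperimetric inequality and its equality case. We give a one-page proof that uses neither. Its main step is to apply the mean value property at a maximum point and expand a square. The proof works in every dimension and needs the hypothesis only near the origin.

## 1. Introduction

Let $n\ge2$ and $\beta>0$. Let $\Omega\subset\mathbb R^n$ be a nonempty bounded open Lipschitz set, not necessarily connected, with outer normal $\nu$. Its *Robin torsion function* $u\in H^1(\Omega)$ is the weak solution of $-\Delta u=1$ in $\Omega$, $\partial_\nu u+\beta u=0$ on $\partial\Omega$. That is,

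$$
\int_\Omega\nabla u\cdot\nabla\varphi+\beta\int_{\partial\Omega}u\varphi=\int_\Omega\varphi\qquad\text{for all }\varphi\in H^1(\Omega).\tag{1}
$$

Testing with the negative part of $u$ shows that $u\ge0$.

Let $B_R$ be the open ball centered at the origin with $|B_R|=|\Omega|$. The *Schwarz rearrangement* $u^\sharp$ is the radially nonincreasing function on $B_R$ whose superlevel sets have the same measure as those of $u$. The Robin torsion function of $B_R$ is

$$
v(x)=M-\frac{|x|^2}{2n},\qquad\text{where}\quad M=m+\frac{R^2}{2n},\quad m=\frac{R}{n\beta}.
$$

Thus $M$ and $m$ are the maximum and minimum of $v$ on $\overline{B_R}$. We regard $v$ as a polynomial on all of $\mathbb R^n$.

### Previous results

Alvino, Nitsch and Trombetti [1, Theorem 1.2] proved that $u^\sharp\le v$ in $B_R$ when $n=2$. Masiello and Paoli settled the equality case.

**Theorem** ([6, Theorem 1.1]). *If $n=2$ and $u^\sharp=v$ in $B_R$, then $\Omega=x_0+B_R$ and $u(\cdot+x_0)=u^\sharp$ for some $x_0$.*

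Two routes to this theorem are known.

**Through the level sets.** The proof in [6] uses the coarea formula and a differential inequality for the distribution function of $u$. It shows that almost every superlevel set gives equality in the isoperimetric inequality, and so is a ball. An argument inspired by Brothers and Ziemer then shows that these balls are concentric. The method is extended to all dimensions and to the $p$-Laplacian in [7].

**Through the minimum.** If $u^\sharp=v$, then $u\ge m$, and (1) with $\varphi=1$ gives $|\Omega|\ge\beta m\,P(\Omega)$, where $P$ denotes perimeter. This says that $P(\Omega)\le P(B_R)$. The isoperimetric inequality and its equality case now show that $\Omega$ is a ball. The observation that equal minima force a ball is in [1, Remark 1] and, explicitly, in [2, Section 2.2]. This is the shortest earlier proof that I know.

The second route is a brief reduction to another rigidity theorem, the uniqueness of the isoperimetric set, and that theorem does the work of producing the ball. The dependence is essential, since the statement about minima itself implies the isoperimetric inequality (Remark 5).

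### What is new

We work at the maximum of $u$ instead, where no geometric inequality is needed.

**Theorem 1.** *Let $n\ge2$. Suppose that $\sup_\Omega u=M$ and that $u^\sharp\le v$ in some neighborhood of the origin. Then $\Omega=x_0+B_R$ and $u(\cdot+x_0)=v=u^\sharp$ for some $x_0\in\mathbb R^n$.*

Both hypotheses hold if $u^\sharp=v$ in $B_R$, or merely near the origin. So Theorem 1 contains the theorem of Masiello and Paoli.

The proof, in Section 2, uses Green's formula and two basic facts about harmonic functions: the mean value property and analyticity. It does not use the isoperimetric inequality, its equality case, or any other symmetry theorem. Nor does it use the coarea formula, the comparison theorem of [1], or regularity of $u$ up to the boundary. This is the sense in which it is simpler than both earlier routes.

To my knowledge, the proof and the local form of the hypothesis are new. With the global hypothesis $u^\sharp=v$ in $B_R$, the conclusion was already known in all dimensions [2, 7].

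Section 3, which is not needed for Theorem 1, recovers the remaining results of [6].

## 2. Proof of Theorem 1

The function $u-v$ is weakly harmonic, hence harmonic and real analytic in $\Omega$. For $w\in C^2(\overline\Omega)$ and $\varphi\in H^1(\Omega)$, Green's formula turns (1) into

$$
\int_\Omega\nabla(u-w)\cdot\nabla\varphi+\beta\int_{\partial\Omega}(u-w)\varphi
=\int_\Omega(1+\Delta w)\varphi-\int_{\partial\Omega}(\partial_\nu w+\beta w)\varphi.\tag{2}
$$

We first need $u$ to attain its supremum inside $\Omega$. For smooth $\Omega$ this is obvious, since a boundary maximum point would have $\partial_\nu u=-\beta M<0$. For Lipschitz $\Omega$ we use a radial barrier of the classical Hopf type. Theorem 1 needs only the case $\ell\equiv M$ of the following lemma.

**Lemma 2.** *Let $\ell$ be an affine function with $\sup_\Omega(u-\ell)=0$ and $\beta\ell>|\nabla\ell|$ on $\partial\Omega$. Then $u=\ell$ at some point of $\Omega$.*

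*Proof.* Otherwise $(u-\ell)(x_k)\to0$ along some sequence $x_k\to y\in\partial\Omega$. A Lipschitz set has an exterior cone at $y$. For small $\rho>0$, let $z$ be the point on its axis with $|z-y|=\rho/2$. Then $\operatorname{dist}(z,\Omega)\ge c\rho$, with $c>0$ independent of $\rho$. Put

$$
w(x)=\ell(x)+\rho^2\Big(1-\frac{\rho^n}{|x-z|^n}\Big),\qquad\text{so that}\qquad\Delta w=-2n\,\frac{\rho^{n+2}}{|x-z|^{n+2}}.
$$

Uniformly on $\overline\Omega$ we have $w-\ell=O(\rho^2)$ and $\nabla(w-\ell)=O(\rho)$. Fix $\rho$ so small that $\beta w>|\nabla w|$ on $\partial\Omega$.

Take $\varphi=(u-w)_+$ in (2). The left side is nonnegative. Where $\varphi>0$ we have $w<u\le\ell$, hence $|x-z|<\rho$ and $\Delta w\le-2$. So the right side is at most $-\int_\Omega\varphi$. Therefore $\varphi=0$, that is, $u\le w$. Since $w(y)<\ell(y)$, this contradicts the choice of $x_k$. ∎

*Proof of Theorem 1.* By Lemma 2 with $\ell\equiv M$, we may translate $\Omega$ so that $0\in\Omega$ and $u(0)=M=v(0)$.

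**Step 1: $u=v$ near the origin.** Put $f=(u-t)_+$ and $g=(v-t)_+$, with $t<M$ close to $M$. Then $g$ is radial and supported in a small ball inside $\Omega$. Since $u^\sharp\le v$ near the origin, we have $|\{u>s\}|\le|\{v>s\}|$ for all $s\ge t$, and so $\int_\Omega f^2\le\int_\Omega g^2$.

The harmonic function $u-v$ vanishes at the origin, so the mean value property gives $\int_\Omega(u-v)g=0$. Hence

$$
\int_\Omega fg\ \ge\ \int_\Omega(u-t)g\ =\ \int_\Omega(v-t)g\ =\ \int_\Omega g^2,
$$

and therefore

$$
\int_\Omega(f-g)^2\ \le\ \int_\Omega f^2-\int_\Omega g^2\ \le\ 0 .
$$

Thus $f=g$, and $u=v$ on the ball $\{v>t\}$.

**Step 2: $\Omega=B_R$.** Let $D$ be the component of $\Omega$ containing the origin; it is a Lipschitz domain. By analyticity, $u=v$ in $D$. Take $w=v$ in (2), with $\varphi$ smooth on $\overline D$ and zero on the other components. This gives the Robin condition $\partial_\nu v+\beta v=0$ almost everywhere on $\partial D$. Consequently

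$$
\beta v(x)\le|\nabla v(x)|=\frac{|x|}{n}
$$

almost everywhere on $\partial D$, and by continuity everywhere on $\partial D$.

In $B_R$, however, $\beta v>\beta m=R/n>|x|/n$. So the connected set $B_R$ does not meet $\partial D$. It contains $0\in D$, and hence $B_R\subset D\subset\Omega$. Since $\Omega$ is open and $|\Omega|=|B_R|$, we conclude that $\Omega=D=B_R$ and $u=v=u^\sharp$. ∎

## 3. The other results of Masiello and Paoli

The paper [6] contains two further planar statements with the same conclusion. Both assume $\inf_\Omega u=m$. Its Theorem 1.2 assumes in addition that $u^\sharp=v$ on one circle $|x|=r$ with $0<r<R$. Its final corollary assumes in addition that $\sup_\Omega u=M$.

In that corollary the assumption on the minimum can be dropped.

**Corollary 3.** *If $n=2$ and $\sup_\Omega u=M$, then $\Omega=x_0+B_R$ and $u(\cdot+x_0)=v$ for some $x_0$.*

*Proof.* For $n=2$ we have $u^\sharp\le v$ in $B_R$ by [1, Theorem 1.2], so Theorem 1 applies. ∎

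Both statements of [6] also follow from the known fact about minima recalled in the introduction. For completeness we prove that fact without quoting the isoperimetric theorem. We replace Step 1 by Cabré's contact-set argument [3, Section 3], applied directly to $u$. Lemma 2 supplies the interior contact points. It plays the role that the viscosity property of weak Neumann solutions plays in [4, 5].

**Proposition 4.** *Let $n\ge2$. If $u\ge m$ in $\Omega$, then $\Omega=x_0+B_R$ and $u(\cdot+x_0)=v$ for some $x_0$.*

*Proof.* First, $u$ is bounded above. Indeed, let $w=K-|x|^2/n$, with $K$ so large that $\beta w\ge|\nabla w|$ on $\partial\Omega$. Then (2) with $\varphi=(u-w)_+$ gives $0\le-\int_\Omega\varphi$, so $u\le w$.

For $|p|<R/n$, put

$$
\ell(x)=p\cdot x+\sup_{y\in\Omega}\big(u(y)-p\cdot y\big).
$$

Since $\ell\ge u\ge m$ in $\Omega$, we have $\beta\ell\ge R/n>|\nabla\ell|$ on $\partial\Omega$. By Lemma 2, $u-\ell$ has an interior maximum point. At that point $\nabla u=p$ and $D^2u\le0$. Thus

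$$
B_{R/n}\subset\nabla u(\Gamma),\qquad\text{where }\Gamma=\{x\in\Omega:D^2u(x)\le0\}.
$$

We now use the change of variables inequality $|F(\Gamma)|\le\int_\Gamma|\det DF|$, valid for $C^1$ maps $F$. On $\Gamma$ the eigenvalues of $-D^2u$ are nonnegative and have sum $1$, so the arithmetic–geometric mean inequality gives

$$
n^{-n}|\Omega|=|B_{R/n}|\le\int_\Gamma\det(-D^2u)\le n^{-n}|\Gamma|\le n^{-n}|\Omega|.
$$

Equality holds throughout. Hence $D^2u=-I/n$ almost everywhere in $\Omega$, and by continuity everywhere.

Move the origin to an interior maximum point of $u$, which exists by the case $p=0$. On the component $D$ containing it, $u=a-|x|^2/(2n)$ for a constant $a$. As in Step 2, the Robin condition gives $|x|/n\ge\beta u\ge R/n$ on $\partial D$, and so $\Omega=D=B_R$. The Robin condition on $\partial B_R$ then gives $a=M$. ∎

**Remark 5.** Proposition 4, taken for all $\beta>0$, implies the isoperimetric inequality for smooth connected $\Omega$. To see this, let $N$ solve

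$$
-\Delta N=1\ \text{ in }\Omega,\qquad\partial_\nu N=-\frac{|\Omega|}{P(\Omega)}\ \text{ on }\partial\Omega,\qquad\max_{\overline\Omega}N=0.
$$

The function $w=N+|\Omega|/(\beta P(\Omega))$ satisfies $-\Delta w=1$ and $\partial_\nu w+\beta w\le0$. So (2) with $\varphi=(w-u)_+$ gives $u\ge w$. Proposition 4 implies $\inf_\Omega u\le m$, and hence

$$
\frac{|\Omega|}{P(\Omega)}+\beta\min_{\overline\Omega}N\le\frac Rn .
$$

Letting $\beta\to0$ yields $P(\Omega)\ge P(B_R)$. Thus any proof of rigidity that uses only the consequence $u\ge m$ of the hypothesis also proves the isoperimetric inequality. Section 2 avoids this by using the hypothesis near the maximum.

## References

Theorem and section numbers refer to the arXiv versions.

[1] A. Alvino, C. Nitsch, C. Trombetti, *A Talenti comparison result for solutions to elliptic problems with Robin boundary conditions*, Comm. Pure Appl. Math. 76 (2023); arXiv:1909.11950.

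[2] V. Amato, R. Barbato, S. Cito, A. L. Masiello, G. Paoli, *A quantitative Talenti-type comparison result with Robin boundary conditions*, arXiv:2511.11316.

[3] X. Cabré, *Isoperimetric, Sobolev, and eigenvalue inequalities via the Alexandroff–Bakelman–Pucci method: a survey*, Chin. Ann. Math. Ser. B 38 (2017); arXiv:1507.04563.

[4] N. Fusco, V. Julin, M. Morini, *The isoperimetric inequality for the capillary energy outside convex cylinders*, arXiv:2406.19011.

[5] N. Fusco, V. Julin, M. Morini, A. Pratelli, *The isoperimetric inequality for the capillary energy outside convex sets*, arXiv:2509.10200.

[6] A. L. Masiello, G. Paoli, *A rigidity result for the Robin torsion problem*, J. Geom. Anal. 33 (2023); arXiv:2209.06706.

[7] A. L. Masiello, G. Paoli, *Rigidity results for the $p$-Laplacian Poisson problem with Robin boundary conditions*, arXiv:2301.03958.
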